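\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bra}[1]{\langle\psi_{#1}|}
\newcommand{\ket}[1]{|\psi_{#1}\rangle}
\newcommand{\bk}[2]{\langle\psi_{#1}|\psi_{#2}\rangle}
\newcommand{\EE}[1]{\langle #1\rangle}
\newcommand{\bd}{\mathbf d}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[The fat shock in the two species ASEP]{The Fat Shock in the Two
Species Asymmetric Exclusion Process: Exact Form, Fluctuations, and Rates of
Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stationary state of the asymmetric exclusion process on $L$
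sites with a positive density of trapped second class particles, for any
backward rate $q<1$ and any four reservoir rates. We show that this state is
exactly a random recoloring of the states of a reference system which has no
shock. From this we obtain, everywhere in the phase diagram, a functional
limit theorem for the fat shock and the particle counts, and the local states
in the bulk and at the boundaries. For the totally asymmetric process the fat
shock and the bulk local states were found by Ayyer, Lebowitz and Speer, who
asked how fast the local states are approached. We answer this question with
total variation bounds on windows of arbitrary length. For a fixed window the
error is exponentially small, of order $L^{-1}$, or of order $L^{-1/2}$,
according to the phase and the position, and these powers are sharp.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

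Ayyer, Lebowitz and Speer \cite{als}, starting from the solution of Arita
\cite{arita}, described the nonequilibrium stationary state (NESS) of the
totally asymmetric exclusion process (TASEP) with semi-permeable boundaries.
They found that the second class particles gather in a macroscopic interval,
the \emph{fat shock}, and that the position of this interval determines the
local states. We treat here the general partially asymmetric process (ASEP),
and obtain results which are stronger even for the TASEP.

Each site $i=1,\dots,L$ carries a hole ($\tau_i=0$), a first class particle
($\tau_i=1$), or a second class particle ($\tau_i=2$), and $\eta_s(i)$ is the
indicator of $\tau_i=s$. Order the letters by $0\prec2\prec1$. The contents
of sites $i$ and $i+1$ are exchanged at rate $1$ if $\tau_i\succ\tau_{i+1}$,
and at rate $q\in[0,1)$ if $\tau_i\prec\tau_{i+1}$. At site $1$ the changes
$0\to1$ and $1\to0$ occur at rates $\alpha>0$ and $\alpha'\ge0$. At site $L$
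the changes $1\to0$ and $0\to1$ occur at rates $\beta>0$ and $\beta'\ge0$.
The number $n$ of second class particles is conserved, and for $0<n<L$ there
is a unique NESS $\mu=\mu_{L,n}$, with expectation $\EE\cdot$. In asymptotic
statements the rates are fixed and $n=\lfloor\gamma L\rfloor$ with
$0<\gamma<1$. The model of \cite{als} is the case $q=\alpha'=\beta'=0$.

The polynomial $\alpha t^2-(1-q-\alpha+\alpha')t-\alpha'$ has roots $a,a'$
with $-1<a'\le0\le a$. Define $b,b'$ in the same way from $\beta,\beta'$, and
put
\begin{equation}\label{rho}
\rho_\alpha=\frac1{1+a},\qquad \rho_\beta=\frac1{1+b},\qquad
\rho_c=\frac{1-\gamma}2,\qquad \rho=\min\{\rho_\alpha,\rho_\beta,\rho_c\}.
\end{equation}
The phase diagram \cite{uchi,cantini} consists of regions I, II and III, in
which the minimum is attained only by $\rho_c$, $\rho_\alpha$ and
$\rho_\beta$ respectively, and of their boundaries. The II/III boundary
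$\rho_\alpha=\rho_\beta<\rho_c$ is the \emph{shock line}. We call the union
of the I/II boundary, the I/III boundary and the triple point the
\emph{critical set}. We also write
\begin{equation}\label{params}
z=\frac\rho{1-\rho},\quad \sigma=1-2\rho,\quad \chi=\rho(1-\rho),\quad
w=\frac\gamma\sigma,\quad x_0=1-w,\quad x_1=w.
\end{equation}
Here $\sigma$ will be the density of second class particles in the fat shock,
and $w\le1$ its macroscopic width.

The matrix solution for general rates, with the limiting current and
densities, is due to Uchiyama \cite{uchi}; Cantini \cite{cantini} gave a
solution by Koornwinder polynomials. Ayyer and Roy \cite{ar} used these
results to find the phase diagram for many species, and explained it by a
picture of nested fat shocks. Bal\'azs \cite{balazs} obtains stationary states
from random walking shocks, for special boundary rates. The closest recent
asymptotic results are those of Schmid and Yang. They locate a \emph{fixed}
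number of second class particles in parts of the phase diagram
\cite{sy0,sy1}, and they prove sharp total variation approximations for the
\emph{one species} NESS \cite{sy1,sy2,sy3}. In particular \cite{sy2} shows,
under Liggett's condition on the rates, that the position of the ordinary
shock is uniform up to an error of exact order $1/L$. For $\gamma>0$ we know
of no limit theorem for the fronts or the local states beyond the TASEP, and
of no rates of convergence to the local states.

Our results are as follows.

\smallskip\noindent
(i) The fat shock exists in exact form in finite volume
(Theorem~\ref{thm:color}). To sample $\mu_{L,n}$ one samples a reference
system with a random number $M\ge n$ of second class particles, and recolors
$M-n$ of these by an explicit rule.

\smallskip\noindent
(ii) The positions of the second class particles and the counts of particles
and holes obey a joint functional limit theorem (Theorem~\ref{thm:fat}). This
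determines all local states in the bulk (Theorem~\ref{thm:local}).

\smallskip\noindent
(iii) The distance between the NESS and the local state, on a bulk window of
$m$ sites, obeys the bounds of Table~\ref{tab} (Theorem~\ref{thm:rates}).
This answers the question posed in \cite[Section~8, item~4]{als}.

\smallskip\noindent
(iv) The local states at the boundaries exist and are explicit
(Theorem~\ref{thm:bdry}); their existence was left open in
\cite[Section~6]{als}. The exchangeability found there on the first $n$ sites
extends, up to an exponentially small error, to all rates and to a longer
interval which is macroscopically optimal (Theorem~\ref{thm:exch}).

\begin{table}[ht]
\centering
\caption{Total variation distance to the local state on $m$ consecutive sites
at position $xL$, $0<x<1$. For fixed $m\ge2$ each power of $L$ is attained.}
\label{tab}
\begin{tabular}{|l|c|}
\hline
Region I & $m/L$\\
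Critical set & $(m/L)^{1/2}$\\
Regions II and III, away from the front & $e^{-cL}$\\
Regions II and III, near the front & $m/L^{1/2}$\\
Shock line, away from $x_0$ and $x_1$ & $m/L$\\
Shock line, near $x_0$ or $x_1$ & $m/L+L^{-1/2}$\\
\hline
\end{tabular}
\end{table}

The picture behind the proofs is simple. The reservoirs of the reference
system are so fast that its second class particles always spread over the
whole lattice. A slow left reservoir acts by turning the leftmost of them
into holes, with weight roughly $a$ for each. A slow right reservoir turns
the rightmost into first class particles, with weight roughly $b$ for each.
The particles which keep their color form the fat shock. The phase
transitions come from the competition between these weights and the cost of
increasing $M$.

Several ingredients are borrowed. Ferrari, Kipnis and Saada \cite{fks} built
the ordinary shock on $\mathbb Z$ by relabeling second class particles
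according to a blocking measure; Theorem~\ref{thm:color} shows that a
construction of this kind can be matched exactly to two reservoirs. Its proof
uses a tensor product like those used for several species on a ring
\cite{pem}. For $n=\alpha'=\beta'=0$, an expansion of the partition function
of the same form appears in \cite{bece}. Bounds of order $m/L$ for
conditioned independent variables go back to Diaconis and Freedman \cite{df}.

The paper is organized as follows. Section~\ref{sec:matrix} derives the
recoloring formula, and Section~\ref{sec:ref} gives estimates for the
reference system. Section~\ref{sec:fat} treats the fat shock,
Section~\ref{sec:bulk} the bulk local states and the rates, and
Section~\ref{sec:bdry} the boundaries. Section~\ref{sec:con} contains some
remarks and an application to nested fat shocks. Two technical proofs are in
the appendices.

Throughout, $L$ is large. Positive constants $C,c$ may change from line to
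line, and depend only on the rates, on $\gamma$, and on a fixed
$\epsilon>0$. We write $(u;q)_k=\prod_{0\le l<k}(1-uq^l)$, $(q)_k=(q;q)_k$
and $0^0=1$, and $\Phi$ is the standard normal distribution function.

\section{The matrix ansatz and the recoloring formula}\label{sec:matrix}

We use the matrix ansatz \cite{dehp,djls,uchi} in the following form. Let
$X_0,X_1,X_2$ be elements of an algebra, and $f$ a linear functional on it,
such that
\begin{equation}\label{bulk}
\begin{gathered}
X_1X_0-qX_0X_1=(1-q)(X_0+X_1),\\
X_1X_2-qX_2X_1=X_2X_0-qX_0X_2=(1-q)X_2,
\end{gathered}
\end{equation}
and, for all $X$,
\begin{equation}\label{bdry}
f\bigl((\alpha X_0-\alpha'X_1)X\bigr)=f\bigl(X(\beta X_1-\beta'X_0)\bigr)
=(1-q)f(X).
\end{equation}
Then the weights $f(X_\tau)$, where $X_\tau=X_{\tau_1}\cdots X_{\tau_L}$,
solve the stationary master equation for each $L$ and $n$.

On $\ell^2(\{0,1,\dots\})$ take the $q$-oscillator \cite{sasa,bece}
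\[
\bd|k\rangle=\sqrt{1-q^k}\,|k-1\rangle,\qquad \bfe=\bd^{\mathsf T},\qquad
A|k\rangle=q^k|k\rangle,
\]
which satisfies
\begin{equation}\label{osc}
\bfe\bd=1-A,\qquad \bd\bfe=1-qA,\qquad \bd A=qA\bd,\qquad A\bfe=q\bfe A.
\end{equation}
From now on $X_0=1+\bfe$, $X_1=1+\bd$ and $X_2=A$. These operators are
bounded, have nonnegative entries, and obey \eqref{bulk}. For complex $u$
with $|u|<1$ let $\ket u=\sum_ku^k(q)_k^{-1/2}|k\rangle$, and let $\bra u$ be
its transpose, without conjugation. Then
\begin{equation}\label{coh}
\bd\ket u=u\ket u,\qquad \bra u\bfe=u\bra u,\qquad
\bk uv=1/(uv;q)_\infty.
\end{equation}

The \emph{reference system} has weights
$f_*(\zeta)=\bra{a'}X_\zeta\ket{b'}$. These are positive. Indeed, if $\zeta$
has $M$ twos, then \eqref{bulk} writes $X_\zeta$ as a nonzero combination,
with nonnegative coefficients, of products $X_0^jX_2^MX_1^k$, whose weights
are $(1+a')^j(1+b')^k/(a'b'q^M;q)_\infty>0$. Normalizing $f_*$ on words of
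length $L$ with $M$ twos gives a measure $\pi_{L,M}$. By \eqref{coh} it is
the NESS for entry rate $(1-q)/(1+a')$, exit rate $(1-q)/(1+b')$, and no
reverse boundary moves.

If $\zeta$ has $M$ twos and $\omega\in\{0,1,2\}^M$, let $\zeta\circ\omega$ be
obtained by writing the letters of $\omega$, in order, in place of the twos
of $\zeta$. Let $\inv\omega$ be the number of pairs $l<l'$ with
$\omega_l\succ\omega_{l'}$.

\begin{thm}\label{thm:color}
Let $0<n<L$ and $\alpha'\beta'q^{2n}<\alpha\beta$, and define
\begin{equation}\label{g}
g_{j,k}=a^jb^k\,\frac{(a'bq^n;q)_j\,(ab'q^n;q)_k}{(aa'bb'q^{2n};q)_{j+k}}
\ge0 .
\end{equation}
Consider all pairs $(\zeta,\omega)$ such that, for some $j,k\ge0$, the word
$\omega$ has $j$ zeros, $n$ twos and $k$ ones, and
$\zeta\in\{0,1,2\}^L$ has $M=n+j+k$ twos. Choose a pair with probability
proportional to $f_*(\zeta)\,q^{\inv\omega}g_{j,k}$. Then
$\tau=\zeta\circ\omega$ has law $\mu_{L,n}$.
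\end{thm}

The hypothesis holds for all $n$ if $q\alpha'\beta'=0$, and for all large $n$
in any case.

\begin{proof}
We have $aa'=-\alpha'/\alpha$ and $bb'=-\beta'/\beta$. Hence the denominator
in \eqref{g} is positive, $g_{j,k}\ge0$, and $g_{0,0}=1$.

Consider the algebra with generators $W_0,W_1,W_2$ and relations
$W_sW_t=qW_tW_s$ for $s\succ t$. Set $g(W_\omega)=q^{\inv\omega}g_{j,k}$ if
$\omega$ has $j$ zeros, $k$ ones and exactly $n$ twos, and $g(W_\omega)=0$
otherwise. This respects the relations, so it defines a linear functional.
Put
\[
\tilde\bd=\bd\otimes1+A\otimes W_1,\qquad
\tilde\bfe=\bfe\otimes1+A\otimes W_0,\qquad \tilde A=A\otimes W_2.
\]
By \eqref{osc},
\begin{align*}
\tilde\bd\tilde\bfe-q\tilde\bfe\tilde\bd
&=1-q+(\bd A-qA\bd)\otimes W_0+(A\bfe-q\bfe A)\otimes W_1\\
&\qquad+A^2\otimes(W_1W_0-qW_0W_1)=1-q,
\end{align*}
and in the same way $\tilde\bd\tilde A=q\tilde A\tilde\bd$ and
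$\tilde A\tilde\bfe=q\tilde\bfe\tilde A$. Thus $\tilde X_0=1+\tilde\bfe$,
$\tilde X_1=1+\tilde\bd$ and $\tilde X_2=\tilde A$ obey \eqref{bulk}. Let
$f(X\otimes W)=\bra{a'}X\ket{b'}\,g(W)$. Expanding the product gives
\[
f(\tilde X_\tau)=\sum_{\zeta\circ\omega=\tau}f_*(\zeta)g(W_\omega),
\]
so it remains to check \eqref{bdry}.

By the definition of $a$ and $a'$,
\[
\alpha\tilde X_0-\alpha'\tilde X_1-(1-q)
=\alpha(\tilde\bfe+aa'\tilde\bd-a-a').
\]
Since $a'\bra{a'}\bd=\bra{a'}\bfe\bd=\bra{a'}(1-A)$, we have
\[
\bra{a'}(\tilde\bfe+aa'\tilde\bd-a-a')=\bra{a'}A\otimes(W_0+aa'W_1-a).
\]
Putting a $0$ in front of $\omega$ creates no inversions, and putting a $1$
there creates $j+n$. So the left relation follows from
\[
g_{j+1,k}+aa'q^{j+n}g_{j,k+1}=a\,g_{j,k}.
\]
By \eqref{g} this reduces to the identity
\[
a(1-a'bq^{n+j})+aa'bq^{n+j}(1-ab'q^{n+k})=a(1-aa'bb'q^{2n+j+k}).
\]
The right relation reduces likewise to
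$g_{j,k+1}+bb'q^{k+n}g_{j+1,k}=b\,g_{j,k}$, which is the same identity with
$(a,a',j)$ and $(b,b',k)$ interchanged.
\end{proof}

\section{The reference system}\label{sec:ref}

Let $G(u,v)=uX_0+vX_1+X_2$. From \eqref{osc} and \eqref{coh},
\begin{equation}\label{eig}
X_1\ket u=(uX_0+X_2)\ket u=(1+u)\ket u .
\end{equation}
Since $G(u,v)^{\mathsf T}=G(v,u)$, the vectors $\ket u$ and $\bra v$ are
right and left eigenvectors of $G(u,v)$ with eigenvalue $(1+u)(1+v)$. Let
$\Pi(u,v)=\ket u\bra v/\bk vu$. The following estimate is proved in
Appendix~\ref{app:gap}.

\begin{lem}\label{lem:gap}
For each $s_0<1$ there are $C,c>0$ such that, if $|u|,|v|\le s\le s_0$ and
$m\ge0$,
\[
\bigl\|G(u,v)^m-(1+u)^m(1+v)^m\Pi(u,v)\bigr\|\le Ce^{-cm}(1+s)^{2m}.
\]
\end{lem}

For a word $\zeta$ of length $m$ with $K(\zeta)$ letters other than $2$, put
\begin{equation}\label{nu}
\nu_u(\zeta)=\frac{u^{K(\zeta)}}{(1+u)^{2m}}
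\frac{\bra uX_\zeta\ket u}{\bk uu},\qquad
\hat\nu_u(\zeta)=\frac{u^{K(\zeta)}}{(1+u)^{2m}}
\frac{\bra{a'}X_\zeta\ket u}{\bk{a'}u}.
\end{equation}
For $0<u<1$ these are the marginals of a translation invariant measure on
$\{0,1,2\}^{\mathbb Z}$ and of a measure on $\{0,1,2\}^{\{1,2,\dots\}}$. By
\eqref{eig}, for complex $u$ as well, both give the weight
\begin{equation}\label{bern}
\Bigl(\frac u{1+u}\Bigr)^s\Bigl(\frac1{1+u}\Bigr)^{m-s}
\end{equation}
to the event that the ones occupy exactly a given set of $s$ sites. By
transposition the same holds for the zeros under $\nu_u$.

In the rest of this section $z\in(0,1)$ is arbitrary, and
$\rho,\sigma,\chi$ are related to it by \eqref{params}. The estimates are
uniform for $z$ in compact sets. For a word of length $m$ put
\[
\hat X_\zeta=z^{K(\zeta)}(1+z)^{-2m}X_\zeta,\qquad D(\zeta)=K(\zeta)-2\rho m,
\]
and for a function $F$ of such words put
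$\hat X_F=\sum_\zeta F(\zeta)\hat X_\zeta$. Let $T(u,v)=G(u,v)/(1+z)^2$ and
\begin{gather*}
T_\phi=e^{-2\ii\rho\phi}T(ze^{\ii\phi},ze^{\ii\phi}),\qquad
\Pi_\phi=\Pi(ze^{\ii\phi},ze^{\ii\phi}),\\
B(\phi)=e^{-\ii\rho\phi}(1-\rho+\rho e^{\ii\phi}).
\end{gather*}
Then $T_\phi^m=\sum_\zeta e^{\ii\phi D(\zeta)}\hat X_\zeta$ and
$\Pi_0\hat X_F\Pi_0=\nu_z(F)\Pi_0$. For $|\phi|\le\pi$, Lemma~\ref{lem:gap}
and Taylor's formula give
\begin{equation}\label{Tphi}
\begin{gathered}
T_\phi^m=B(\phi)^{2m}\Pi_\phi+O(e^{-cm}),\qquad |B(\phi)|\le e^{-c\phi^2},\\
|B(\phi)^{2m}-e^{-\chi m\phi^2}|\le Cm|\phi|^3e^{-cm\phi^2}.
\end{gathered}
\end{equation}
The entries of $\hat X_\zeta$ are nonnegative, and
$1-\rho+\rho e^\lambda\le e^{\rho\lambda+\lambda^2/8}$. So for unit vectors
$V,V'$ and small real $\lambda$, Lemma~\ref{lem:gap} also gives
\begin{equation}\label{mgf}
\sum_\zeta e^{\lambda D(\zeta)}|\langle V|\hat X_\zeta|V'\rangle|
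\le e^{-2\rho\lambda m}\|T(ze^\lambda,ze^\lambda)^m\|\le Ce^{\lambda^2m/4}.
\end{equation}
In particular $\|\hat X_F\|\le C$ if $|F|\le1$. Taking $\lambda$ of order
$\pm m^{-1/2}$, we get
\begin{equation}\label{mom}
\sum_\zeta|D(\zeta)|^p\,|\langle V|\hat X_\zeta|V'\rangle|\le Cm^{p/2},
\qquad p=0,1,2.
\end{equation}

The grand canonical reference measure on $\{0,1,2\}^L$, with expectation $E$,
is
\[
P(\zeta)=\Omega_L^{-1}\bra{a'}\hat X_\zeta\ket{b'}.
\]
Here $\Omega_L=\Omega(z)+O(e^{-cL})$, where
$\Omega(u)=\bra{a'}\Pi(u,u)\ket{b'}$ is analytic and has no zeros in the unit
disc. Conditioning $P$ on the number $M$ of twos gives $\pi_{L,M}$, whatever
the value of $z$.

A \emph{window} is an interval $I=\{i+1,\dots,i+m\}$. We put $i'=L-i-m$ and
call $I$ \emph{interior} if $i,i'\ge\epsilon L$. The numbers of twos of
$\zeta$ in $I$, to its left and to its right are $N(I)$, $N_-$ and $N_+$.
The $\ell^1$ norm of the marginal of a measure on $I$ is denoted by
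$\|\cdot\|_I$.

\begin{lem}\label{lem:gc}
{\rm(a)} For every window, $P(|N(I)-\sigma m|>t)\le Ce^{-ct^2/m}$.

\noindent{\rm(b)} With $y=(M-\sigma L)/\sqrt{\chi L}$, we have
$\sqrt{4\pi\chi L}\,P(M)=e^{-y^2/4}+o(1)$ uniformly in $M$. Also
$EM=\sigma L-z\Omega'(z)/\Omega(z)+O(e^{-cL})$.

\noindent{\rm(c)} Uniformly in interior windows, in functions $F$ of
$\zeta_I$ with $|F|\le1$, and in $t$,
\begin{gather}
EF=\nu_z(F)+O(e^{-cL}),\qquad E[FN_+]=\sigma i'\nu_z(F)+O(1),\label{lin}\\
E[F;N_+>t]=\nu_z(F)\,\Phi\Bigl(\frac{\sigma i'-t}{\sqrt{2\chi i'}}\Bigr)
+O(L^{-1/2}).\label{be}
\end{gather}
The same holds with $N_-,i$ in place of $N_+,i'$.
\end{lem}

\begin{proof}
Since $N(I)-\sigma m=-D(\zeta_I)$ has modulus at most $m$, (a) follows from
\eqref{mgf} with $\lambda$ a small multiple of $\pm t/m$. The first part of
(b) follows from \eqref{Tphi} and
\begin{equation}\label{fourier}
P(M)=\frac1{2\pi\Omega_L}\int_{-\pi}^\pi e^{\ii\phi(M-\sigma L)}
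\bra{a'}T_\phi^L\ket{b'}\,d\phi .
\end{equation}

For (c), Lemma~\ref{lem:gap} shows that for a small $\delta>0$ and all
$|v|\le1+\delta$,
\begin{align*}
E[Fv^{i'-N_+}]&=\Omega_L^{-1}\bra{a'}T_0^i\hat X_FT(zv,zv)^{i'}\ket{b'}\\
&=(1-\rho+\rho v)^{2i'}\Gamma(v)+O(e^{-cL}).
\end{align*}
Here $\Gamma(v)=\Omega_L^{-1}\bra{a'}T_0^i\hat X_F\Pi(zv,zv)\ket{b'}$ is
analytic and uniformly bounded, and $\Gamma(1)=\nu_z(F)+O(e^{-cL})$. By
Cauchy's estimates, the coefficient of $v^t$ is $O((1+\delta)^{-t})$ in
$\Gamma$ and $O(e^{-cL}(1+\delta)^{-t})$ in the error term. Up to this error,
the signed measure $t\mapsto E[F;i'-N_+=t]$ is therefore the convolution of
the binomial law with parameters $(2i',\rho)$ and a signed measure with mass
$\Gamma(1)$ and uniformly exponential tails. This gives \eqref{lin}. It also
gives \eqref{be}, by the Berry--Esseen theorem, because a shift by $s$
changes the normal distribution function in \eqref{be} by $O(|s|/\sqrt L)$.

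In the same way
$Ev^{L-M}=(1-\rho+\rho v)^{2L}\Omega(zv)/\Omega(z)+O(e^{-cL})$, and
differentiating at $v=1$ gives $EM$.
\end{proof}

\begin{lem}\label{lem:can}
Let $\epsilon L\le M\le(1-\epsilon)L$, $\rho_M=(L-M)/2L$ and
$z_M=\rho_M/(1-\rho_M)$.

\noindent{\rm(a)} For interior windows, $\|\pi_{L,M}-\nu_{z_M}\|_I\le Cm/L$.

\noindent{\rm(b)} For $m\le(1-\epsilon)L$, the marginal of $\pi_{L,M}$ on
$\{1,\dots,m\}$ is within $Ce^{-cL}$ in $\ell^1$ of
\begin{equation}\label{finetti}
\frac{\int_{-\pi}^\pi\hat\nu_u\,\Omega(u)B(\phi)^{2L}\,d\phi}
{\int_{-\pi}^\pi\Omega(u)B(\phi)^{2L}\,d\phi},\qquad u=z_Me^{\ii\phi},
\end{equation}
where $B$ is formed with $\rho=\rho_M$.

\noindent{\rm(c)} Uniformly in $M$ and in distinct sites
$l,l'\le(1-\epsilon)L$,
\begin{gather*}
\pi_{L,M}(\eta_1(l))=\rho_M+O(1/L),\\
\pi_{L,M}\bigl((\eta_1(l)-\rho_M)(\eta_1(l')-\rho_M)\bigr)
=-\frac{\rho_M(1-\rho_M)+o(1)}{2L}.
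\end{gather*}
\end{lem}

\begin{proof}
Take $z=z_M$, so that $\sigma L=M$. By \eqref{Tphi}, for
$\epsilon L\le N\le L$,
\begin{equation}\label{ints}
\int B^{2N}d\phi\sim\sqrt{\frac\pi{\chi N}},\qquad
\Bigl|\int\phi B^{2N}d\phi\Bigr|+\int\phi^2|B|^{2N}d\phi=O(L^{-3/2}).
\end{equation}

(a) As in \eqref{fourier}, the $\pi_{L,M}$-probability of a word $\zeta$ on
$I$ is proportional to
\[
\int e^{\ii\phi D(\zeta)}\bra{a'}T_\phi^i\hat X_\zeta T_\phi^{i'}\ket{b'}\,
d\phi .
\]
By \eqref{Tphi} and \eqref{mom}, this is $\int B^{2(L-m)}\Gamma_\zeta\,d\phi$
up to an error $O(e^{-cL})$ in $\ell^1$, where
\[
\Gamma_\zeta(\phi)=e^{\ii\phi D(\zeta)}
\bra{a'}\Pi_\phi\hat X_\zeta\Pi_\phi\ket{b'}.
\]
We have $\Gamma_\zeta(0)=\Omega(z)\nu_z(\zeta)$, and \eqref{mom} gives
$\sum_\zeta(|\Gamma_\zeta'|+|\Gamma_\zeta''|)\le Cm$. By Taylor's formula and
\eqref{ints}, the marginal is proportional to $\nu_z+O(m/L)$ in $\ell^1$.
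Normalizing proves (a) for small $m/L$; otherwise the bound is trivial.

(b) Use the same formula with $i=0$, and replace only $T_\phi^{L-m}$ by
$B^{2(L-m)}\Pi_\phi$. The integrand becomes
$\hat\nu_u(\zeta)\Omega(u)B^{2L}$, and the normalization is of order
$L^{-1/2}$.

(c) By \eqref{bern}, the two expectations are, up to $O(e^{-cL})$, the
averages in \eqref{finetti} of $u/(1+u)$ and of $(u/(1+u)-\rho)^2$. Now
$u/(1+u)=\rho+\ii\chi\phi+O(\phi^2)$. By \eqref{Tphi} and \eqref{ints} the
average of $\phi$ is $O(1/L)$, that of $\phi^2$ is $(1+o(1))/(2\chi L)$, and
a term $O(|\phi|^p)$ contributes $O(L^{-p/2})$.
\end{proof}

The measure $\nu_z$ is mixing by Lemma~\ref{lem:gap}. It is stationary for
the two species ASEP on $\mathbb Z$, being a local limit of stationary
states. It is therefore the known ergodic stationary state with density
$\rho$ of both holes and first class particles \cite{fks,djls,martin}, called
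$\nu^{\rho,\rho}$ in \cite{als}.

Finally, for $0\le x\le1$ put
\[
S_s^L(x)=\frac1{\sqrt{\chi L}}\sum_{l\le xL}(\mathbf 1\{\zeta_l=s\}-\rho)
\quad(s=0,1),\qquad S^L=S_0^L+S_1^L.
\]
Convergence of processes is meant in distribution for the uniform norm. The
next lemma is proved in Appendix~\ref{app:ip}.

\begin{lem}\label{lem:ip}
Suppose that $(M-\sigma L)/\sqrt{\chi L}\to y$. Under $\pi_{L,M}$,
$(S_0^L,S_1^L)$ converges to a pair $(S_0,S_1)$ of independent standard
Brownian motions conditioned on $S_0(1)+S_1(1)=-y$. If $m$ is fixed and
$i,i'\to\infty$, then $\zeta_I$ converges jointly with them to an independent
word with law $\nu_z$. Moreover
$\pi_{L,M}((N(J)-\sigma|J|)^4)=O(|J|^2)$ uniformly in intervals $J$.
\end{lem}

\section{The fat shock}\label{sec:fat}

From now on $\rho$ and $z$ are given by \eqref{rho} and \eqref{params}. Thus
$az\le1$, with equality exactly when $\rho=\rho_\alpha$, and likewise for
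$bz$. Let $\kappa\in\{0,1,2\}$ be the number of these two equalities which
hold.

The sum of $q^{\inv\omega}$ over words with given $j,n,k$ is the
$q$-multinomial coefficient $(q)_{n+j+k}/((q)_j(q)_n(q)_k)$. Also
$f_*(\zeta)$ is proportional to $z^MP(\zeta)$. So in Theorem~\ref{thm:color}
the probability of $(\zeta,j,k)$ is proportional, up to a factor $1+O(q^n)$
which is uniform in $j$ and $k$, to
\begin{equation}\label{joint}
P(\zeta)\,\ell_j\,r_k\,\mathbf 1\{j+k=M-n\},\qquad
\ell_j=\frac{(az)^j}{(q)_j},\quad r_k=\frac{(bz)^k}{(q)_k}.
\end{equation}
Let $\bP$, with expectation $\bE$, be the law under which $(\zeta,j,k)$ has
weights \eqref{joint} and $\omega$ then has weights $q^{\inv\omega}$. The law
of $\tau=\zeta\circ\omega$ under $\bP$ is within $O(q^n)$ of $\mu$ in total
variation. This error affects none of our statements, so we work with $\bP$.
Note that $\zeta$ and $\omega$ are independent given $M$, and that $\zeta$
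then has law $\pi_{L,M}$.

The limits will involve two independent variables $Y$ and $U$.
\begin{itemize}
\item In region I, $Y=0$. On the critical set, $Y$ has density proportional
to $y^{\kappa-1}e^{-y^2/4}$ on $y>0$. If $\rho<\rho_c$, then $Y$ is centered
normal with variance $2$.
\item On the shock line and at the triple point, $U$ is uniform on $[0,1]$.
In region II and on the I/II boundary, $U=1$. Otherwise $U=0$.
\end{itemize}
Put $\Delta=\inv\omega$, $Y_L=(M-\sigma L)/\sqrt{\chi L}$ and $U_L=j/(j+k)$,
with $0/0=0$.

\begin{lem}\label{lem:counts}
{\rm(a)} $\bP(\Delta\ge t\mid\zeta,j,k)\le Ce^{-ct}$. The word $\omega$
agrees with $0^j2^n1^k$ outside the positions in
$(j-\Delta,j+\Delta]\cup(j+n-\Delta,j+n+\Delta]$.

\noindent{\rm(b)} $\bP(\zeta)\le CL^{3/2}P(\zeta)$.

\noindent{\rm(c)} $Y_L$ converges in law to $Y$. In region I,
$\bP(M-n=t)\le Ce^{-ct}$. On the critical set,
$c\sqrt L\le\bE(M-n)\le C\sqrt L$.

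\noindent{\rm(d)} Outside region I, $M-n\to\infty$ in probability and
$(Y_L,U_L)$ converges in law to $(Y,U)$. If $az<1$, then $j$ has uniformly
exponential tails and its law converges to $\ell_j/\sum_l\ell_l$. The
analogous statement holds for $k$ if $bz<1$.
\end{lem}

\begin{proof}
(a) For $q<s<1$ the multinomial formula gives
$\sum_\omega s^{\inv\omega}\le(s;s)_\infty^{-2}$. Since
$\sum_\omega q^{\inv\omega}\ge1$, the conditional probability is at most
$(q/s)^t(s;s)_\infty^{-2}$. The word $\omega$ is reached from $0^j2^n1^k$ by
$\Delta$ exchanges of distinct neighboring letters, so the second claim
follows by induction on $\Delta$.

(b), (c) We have $\bP(\zeta)=P(\zeta)H(M-n)/EH(M-n)$, where
$H(t)=\sum_{j+k=t}\ell_jr_k$ vanishes for $t<0$. Its generating function
\[
\sum_tH(t)s^t=\frac1{(azs;q)_\infty(bzs;q)_\infty}
\]
has a pole of order $\kappa$ at $s=1$ and no other singularity in $|s|\le1$.
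Hence for $t\ge0$, with constants $c_1>0$ and $c_2$,
\begin{equation}\label{H}
H(t)=O(e^{-ct})+\begin{cases}0,&\kappa=0,\\ c_1,&\kappa=1,\\
c_1t+c_2,&\kappa=2.\end{cases}
\end{equation}

In region I, $\kappa=0$ and $n=\sigma L+O(1)$. By Lemma~\ref{lem:gc}(b),
$EH(M-n)\ge P(M=n)\ge cL^{-1/2}$, and $P(M=n+t)/P(M=n)$ is bounded and tends
to $1$ for each $t$. This gives all the claims for region I, including those
in (d).

On the critical set, $M-n=\sqrt{\chi L}\,Y_L+O(1)$. Under $P$ the variable
$Y_L$ is asymptotically normal with variance $2$, and has uniformly Gaussian
tails, by Lemma~\ref{lem:gc}(a),(b). By \eqref{H}, $EH(M-n)$ is then of order
$L^{(\kappa-1)/2}$, $E[(M-n)H(M-n)]$ is of order $L^{\kappa/2}$, and the
limit law of $Y_L$ acquires the factor $y^{\kappa-1}\mathbf 1\{y>0\}$.

If $\rho<\rho_c$, then $\kappa\ge1$ and $(M-n)/L\to\sigma-\gamma>0$ under
$P$. So $H(M-n)/L^{\kappa-1}$ converges boundedly in probability to a
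positive constant, and $Y_L$ has the same limit as under $P$. In all cases
$H(M-n)\le CL$ and $EH(M-n)\ge cL^{-1/2}$, which gives (b).

(d) Outside region I we have just seen that $t=M-n\to\infty$. Given $\zeta$,
the law of $j$ is $\ell_jr_{t-j}/H(t)$. The sequence $\ell_j$ decays
exponentially if $az<1$, and is nondecreasing from $1$ to $1/(q;q)_\infty$ if
$az=1$. The same holds for $r_k$, and the claims follow.
\end{proof}

Let $Q_1<\dots<Q_n$ be the positions of the second class particles in $\tau$.
We center the counts of holes and particles by the random shock profile:
\begin{align*}
h_0(x)&=\frac1{\sqrt{\chi L}}\sum_{l\le xL}
\bigl(\eta_0(l)-\rho-\sigma\mathbf 1\{l<Q_1\}\bigr),\\
h_1(x)&=\frac1{\sqrt{\chi L}}\sum_{l\le xL}
\bigl(\eta_1(l)-\rho-\sigma\mathbf 1\{l>Q_n\}\bigr).
\end{align*}
Given $(Y,U)$, let $S_0,S_1$ be independent standard Brownian motions
conditioned on $S(1)=-Y$, where $S=S_0+S_1$. When $\rho<\rho_c$, averaging
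over $Y$ removes the conditioning. Put $\xi=(1-w)U$.

\begin{thm}\label{thm:fat}
Under $\mu$ the following limits hold jointly, as processes in $x\in[0,1]$:
\begin{gather*}
\frac{Q_1}L\to\xi,\qquad
\frac{\sigma}{\sqrt{\chi L}}\bigl(Q_{\lceil xn\rceil\vee1}-Q_1-xwL\bigr)
\to S(\xi+xw)-S(\xi),\\
h_0(x)\to S_0(x)-S(x\wedge\xi),\qquad h_1(x)\to S(x\wedge(\xi+w))-S_0(x).
\end{gather*}
On the critical set, jointly with these,
\[
\frac\sigma{\sqrt{\chi L}}(Q_1,L-Q_n)\to(UY,(1-U)Y).
\]
If $\rho<\rho_\alpha$ then $Q_1$ is tight, and if $\rho<\rho_\beta$ then
$L-Q_n$ is tight.
\end{thm}

\begin{proof}
Lemma~\ref{lem:ip} holds along every sequence with $Y_L\to y$, so we may
average it over $M$. With Lemma~\ref{lem:counts} and the conditional
independence of $\zeta$ and $\omega$, this shows that $(S_0^L,S_1^L,U_L)$
converges to $(S_0,S_1,U)$. In region I we omit $U_L$, and $j$ and $k$ are
tight. In all cases $j/L\to(\sigma-\gamma)U=\sigma\xi$.

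Let $N_l$ be the number of twos among $\zeta_1,\dots,\zeta_l$, so that
\begin{equation}\label{Nl}
N_l=\sigma l-\sqrt{\chi L}\,S^L(l/L).
\end{equation}
An exchange of neighboring letters in $\omega$ moves its $s$th two by at most
one place, and changes each letter count in an initial segment by at most
one. Hence $|N_{Q_s}-j-s|\le\Delta$, and
\begin{equation}\label{Qs}
\sigma Q_s=j+s+\sqrt{\chi L}\,S^L(Q_s/L)+O(\Delta)
\end{equation}
uniformly in $s$. Since $\Delta$ is tight and $S$ is continuous, this gives
the first two limits.

For the same reason, among the first $l$ sites $\tau$ has
$N_{l\wedge Q_1}+O(1+\Delta)$ more zeros than $\zeta$, and
$N_l-N_{l\wedge Q_n}+O(1+\Delta)$ more ones. With \eqref{Nl} this gives the
limits of $h_0$ and $h_1$.

On the critical set $Q_1/L\to0$ and $Q_n/L\to1$. So \eqref{Nl} and \eqref{Qs}
give $\sigma(Q_1,L-Q_n)=(j,k)+o(\sqrt L)$ in probability, while
$j+k=\sqrt{\chi L}\,Y_L+O(1)$.

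Finally, if $az<1$ then $N_{Q_1}\le j+1+\Delta$ is tight. By the moment bound
in Lemma~\ref{lem:ip}, $N_l\to\infty$ in probability whenever $l\to\infty$.
So $Q_1$ is tight. The case of $L-Q_n$ is symmetric.
\end{proof}

\section{Local states in the bulk and rates of convergence}\label{sec:bulk}

Let $\nu^{(2)}=\nu_z$, and let $\nu^{(1)}$ and $\nu^{(3)}$ be its images
under $2\mapsto0$ and $2\mapsto1$. By \eqref{bern} the latter two are
Bernoulli measures on $\{0,1\}^{\mathbb Z}$ with densities $\rho$ and
$1-\rho$. For a function $F$ on a window, let $F^{(1)},F^{(2)},F^{(3)}$ be
its compositions with the maps which replace $2$ by $0,2,1$ respectively, so
that $\nu_z(F^{(p)})=\nu^{(p)}(F)$.

For a window with $m<n$, the events $\mathcal E_1=\{N_-<j\}$ and
$\mathcal E_3=\{N_+<k\}$ are disjoint. Let $\mathcal E_2$ be the complement
of their union, and put
\[
\mathcal E_0=\{|N_--j|\le m+\Delta\}\cup\{|N_+-k|\le m+\Delta\}.
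\]
Outside $\mathcal E_0$, Lemma~\ref{lem:counts}(a) shows that all twos of
$\zeta_I$ receive the same color, which is $0$, $2$ or $1$ on $\mathcal E_1$,
$\mathcal E_2$ or $\mathcal E_3$ respectively. Thus for $|F|\le1$,
\begin{equation}\label{split}
\bE F(\tau_I)=\sum_{p=1}^3\bE[F^{(p)}(\zeta_I);\mathcal E_p]
+O(\bP(\mathcal E_0)).
\end{equation}
Outside $\mathcal E_0$ we also have $\mathcal E_1=\{Q_1>i\}$ and
$\mathcal E_3=\{Q_n\le i\}$.

\begin{thm}\label{thm:local}
Let $m$ be fixed and $i,i'\to\infty$. Then
$\|\mu-\sum_p\Xi^{(p)}\nu^{(p)}\|_I\to0$, where $\Xi^{(1)}=\mu(Q_1>i)$,
$\Xi^{(3)}=\mu(Q_n\le i)$ and $\Xi^{(2)}=1-\Xi^{(1)}-\Xi^{(3)}$.
\end{thm}

\begin{proof}
We may pass to subsequences, and so assume that $i/L\to x$. If $az<1$, then
$j$ is tight and $N_--j\to\infty$ in probability. If $az=1$, there are three
cases, in which \eqref{Nl} gives, with errors in probability,
\begin{align*}
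\frac{N_--j}{L}&=\sigma x-(\sigma-\gamma)U_L+o(1)&&\text{(shock line)},\\
\frac{N_--j}{\sqrt{\chi L}}&=\frac{\sigma(i-x_0L)}{\sqrt{\chi L}}
+S^L(1)-S^L(i/L)+o(1)&&\text{(region II)},\\
\frac{N_--j}{\sqrt{\chi L}}&=\frac{\sigma i}{\sqrt{\chi L}}-S^L(i/L)
-U_LY_L+o(1)&&\text{(critical set)}.
\end{align*}
Along a further subsequence, each right side either tends to $\pm\infty$ or
converges to a function of $(S_0,S_1,U)$ with no atoms. The same holds for
$N_+-k$, by symmetry. Hence $\bP(\mathcal E_0)\to0$. By Lemma~\ref{lem:ip},
$\zeta_I$ has limit law $\nu_z$ and is asymptotically independent of the
events $\mathcal E_p$. Now apply \eqref{split}.
\end{proof}

\begin{rem}\label{rem:weights}
Theorem~\ref{thm:fat} gives the limits of the weights for
$i=\lfloor xL+t\sqrt L\rfloor$. We omit the cases which follow by symmetry.

\smallskip\noindent
(a) In region I, and on the critical set for $0<x<1$, $\Xi^{(2)}=1$.

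\smallskip\noindent
(b) On the shock line,
\begin{equation}\label{Xishock}
\Xi^{(1)}=\frac{(x_0-x)_+}{1-w},\qquad \Xi^{(3)}=\frac{(x-x_1)_+}{1-w}.
\end{equation}

\smallskip\noindent
(c) In region II, $\Xi^{(3)}=0$. The weight $\Xi^{(1)}$ is $1$ for $x<x_0$,
is $0$ for $x>x_0$, and is $\Phi(-\sigma t/\sqrt{2\chi w})$ for $x=x_0$.

\smallskip\noindent
(d) On the critical set, for $x=0$ and $t>0$, we have $\Xi^{(3)}=0$ and
$\Xi^{(1)}=\mathrm{Prob}(UY>\sigma t/\sqrt\chi)$. At the triple point
$(UY,(1-U)Y)$ has density $\frac12e^{-(s+s')^2/4}$ on $s,s'>0$.

\smallskip\noindent
For the TASEP these laws agree with the joint distributions in
\cite[Remark~4.1]{als}. They correct two details of
\cite[Remark~5.4]{als}, where the argument of $\Phi$ lacks a factor $\sqrt2$
and the weights of the I/II boundary are used at the triple point.
\end{rem}

We now come to the rates. In the upper bounds $m$ may depend on $L$ in any
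way.

\begin{thm}\label{thm:rates}
Let $I$ be an interior window and $x=i/L$.

\smallskip\noindent
{\rm(a)} In region I, $\|\mu-\nu^{(2)}\|_I\le Cm/L$.

\smallskip\noindent
{\rm(b)} On the critical set, $\|\mu-\nu^{(2)}\|_I\le C\sqrt{m/L}$.

\smallskip\noindent
{\rm(c)} In region II, $\|\mu-\nu^{(1)}\|_I\le Ce^{-cL}$ if
$i+m\le(x_0-\epsilon)L$, and $\|\mu-\nu^{(2)}\|_I\le Ce^{-cL}$ if
$i\ge(x_0+\epsilon)L$. For every position of $I$,
\begin{equation}\label{front}
\|\mu-\Xi\nu^{(1)}-(1-\Xi)\nu^{(2)}\|_I\le\frac{Cm}{\sqrt L},\qquad
\Xi=\Phi\Bigl(\frac{\sigma(x_0L-i)}{\sqrt{2\chi wL}}\Bigr).
\end{equation}
Region III is symmetric.

\smallskip\noindent
{\rm(d)} On the shock line, with the weights \eqref{Xishock},
\[
\Bigl\|\mu-\sum_p\Xi^{(p)}\nu^{(p)}\Bigr\|_I\le C(m/L+L^{-1/2}).
\]
The term $L^{-1/2}$ may be omitted if $|x-x_0|\ge\epsilon$ and
$|x-x_1|\ge\epsilon$.

\smallskip\noindent
{\rm(e)} Fix $m\ge2$. For every interior window, the distance is at least
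$c/L$ in {\rm(a)} and {\rm(d)}, and at least $c/\sqrt L$ in {\rm(b)}. It is
at least $c/\sqrt L$ in {\rm(d)} when $i=\lfloor x_0L\rfloor$ or
$i=\lfloor x_1L\rfloor$, and in \eqref{front} for some $i$ with
$|i-x_0L|\le\sqrt L$.
\end{thm}

\begin{proof}
Call an event \emph{negligible} if its probability is $O(e^{-cL})$. By
Lemmas~\ref{lem:gc}(a) and \ref{lem:counts}(b), for each $\delta>0$ and each
interval $J$ the event $|N(J)-\sigma|J||>\delta L$ is negligible under both
$P$ and $\bP$. So is $\Delta>\delta L$.

\smallskip\noindent
{\bf Region I and the critical set.} Here $\sigma=\gamma$. Outside a
negligible event, $M/L$ is close to $\gamma$ and
$N_\pm>j+k+\Delta$, so that $\tau_I=\zeta_I$. Lemma~\ref{lem:can}(a) gives
\[
\|\mu-\nu_z\|_I\le Cm/L+\bE\|\nu_{z_M}-\nu_z\|_I,
\]
where the expectation may be restricted to $M/L$ close to $\gamma$. The
logarithmic derivative of $z^{K(\zeta)}(1+z)^{-2m}$ is $D(\zeta)/z$. So
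\eqref{nu} and \eqref{mom} give $\|\partial_z\nu_z\|_I\le C\sqrt m$, locally
uniformly in $z$. Since $|z_M-z|\le C(1+M-n)/L$, the last expectation is at
most $C\sqrt m\,(1+\bE(M-n))/L$. Lemma~\ref{lem:counts}(c) now proves (a) and
(b).

For the lower bounds, average Lemma~\ref{lem:can}(c) over $M$, using
$\rho_M=\rho-(M-n)/2L+O(1/L)$. On the critical set this gives
\[
\EE{\eta_1(i+1)}-\rho=-\frac{\bE(M-n)}{2L}+O(1/L)\le-\frac c{\sqrt L}.
\]
In region I, where $\bE(\rho_M-\rho)^2=O(L^{-2})$, it gives
\begin{equation}\label{cov}
\EE{(\eta_1(i+1)-\rho)(\eta_1(i+2)-\rho)}=-\frac{\chi+o(1)}{2L}.
\end{equation}
Both left sides vanish under $\nu^{(2)}$.

\smallskip\noindent
{\bf Region II.} The sequence $\ell_j$ converges exponentially fast to a
positive limit, $r_k$ decays exponentially, and $M-n<(\sigma-\gamma)L/2$ is
negligible. By \eqref{joint} we may therefore assume, at a cost $O(e^{-cL})$
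in total variation, that $\zeta$ has law $P$ and that $k$ is independent of
it with law proportional to $r_k$. Outside a negligible event
$N_+>k+\Delta$, so no two in $I$ is colored $1$. Since
\[
N_--j=n+k-N_+-N(I),
\]
the twos in $I$ are then all colored $0$ if $N_+>n+k+\Delta$, and all keep
their color if $N_++N(I)<n-\Delta$. Outside a negligible event, the first
inequality holds if $i+m\le(x_0-\epsilon)L$, and the second holds if
$i\ge(x_0+\epsilon)L$. With \eqref{lin} this proves the exponential bounds.

For general $I$, \eqref{be} with $F=1$ gives $P(N_+=t)\le C/\sqrt L$ for all
$t$. Given $\zeta$, the variable $k+\Delta$ has uniformly exponential tails.
So $|N_+-n|\le m+k+\Delta$ has probability $O(m/\sqrt L)$, and for $|F|\le1$
\[
\EE F=E[F^{(1)};N_+>n]+E[F^{(2)};N_+\le n]+O(m/\sqrt L).
\]
By \eqref{be} this is \eqref{front}, with
$\Phi((\sigma i'-n)/\sqrt{2\chi i'})$ in place of $\Xi$. Put
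$s=i'-wL=x_0L-i-m$, so that $\sigma i'-n=\sigma s+O(1)$. Replacing $i'$ by
$wL$ in the denominator costs
$O((1+s^2)L^{-3/2}e^{-cs^2/L})=O(L^{-1/2})$. Replacing the numerator by
$\sigma(x_0L-i)$ costs $O(m/\sqrt L)$. This proves (c).

By \eqref{front}, $\EE{\eta_0(l)}$ decreases by at least a positive constant
as $l$ goes from $x_0L-\sqrt L$ to $x_0L+\sqrt L$. Hence
$\EE{\eta_0(i+1)-\eta_0(i+2)}\ge c/\sqrt L$ for some $i$ in this range. This
expectation vanishes under every translation invariant measure, which gives
the lower bound.

\smallskip\noindent
{\bf The shock line.} We may assume that $m/L$ is small. Multiply $\ell_j$
and $r_j$ by $(q;q)_\infty$, so that $\ell_j=r_j\le1$ and
$\sum_j(1-\ell_j)<\infty$. For each $\zeta$, the sum of $\ell_jr_{M-n-j}$
over any set of $j\in[0,M-n]$ then equals the size of that set plus $O(1)$.
By Lemma~\ref{lem:gc}(a),(b), the total weight in \eqref{joint} is
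$(\sigma-\gamma)L+O(1)$. In particular $\bP(\zeta,j)\le CP(\zeta)/L$, and
summing over $j$ with Lemma~\ref{lem:counts}(a) gives
$\bP(\mathcal E_0)\le Cm/L$.

The number of $j$ for which $\mathcal E_1$ holds is
$(M-n-N_-)_+=(N_+-n)_++O(m)$. So for a function $F$ of $\zeta_I$ with
$|F|\le1$,
\begin{equation}\label{E1}
\bE[F;\mathcal E_1]=\frac{E[F\,(N_+-n)_+]}{(\sigma-\gamma)L}+O(m/L).
\end{equation}
By Lemma~\ref{lem:gc}(a) and \eqref{lin}, the numerator is
$\nu_z(F)(\sigma i'-n)_++O(\sqrt L)$. If $|x-x_0|\ge\epsilon$, then $N_+-n$
has a fixed sign outside a negligible event, and \eqref{lin} improves this
error to $O(1)$. Moreover
\[
\frac{(\sigma i'-n)_+}{(\sigma-\gamma)L}=\Xi^{(1)}+O(m/L).
\]
The event $\mathcal E_3$ is treated in the same way, with $N_-$ and $x_1$.
Counting all $j$, we get
\[
\bE F=\frac{E[F\,(N_-+N_+-n)]}{(\sigma-\gamma)L}+O(m/L)=\nu_z(F)+O(m/L),
\]
and subtraction handles $\mathcal E_2$. Now \eqref{split} proves (d).

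Let $i=\lfloor x_0L\rfloor$. The superposition in (d) has hole density
$\rho+O(1/L)$. On the other hand \eqref{split}, \eqref{E1} and \eqref{be},
applied to the single site $i+1$, give
\[
\EE{\eta_0(i+1)}=\rho+\frac{E[(N_+-n)_+;\zeta_{i+1}=2]}{(\sigma-\gamma)L}
+O(1/L)\ge\rho+\frac c{\sqrt L}.
\]
The point $x_1$ is symmetric.

For the lower bound at an arbitrary site we use the current
\[
\mathcal J=\eta_1(l)(1-\eta_1(l+1))-q(1-\eta_1(l))\eta_1(l+1),
\]
which has mean $(1-q)\chi$ under each $\nu^{(p)}$. By \eqref{bulk},
$\EE{\mathcal J}=(1-q)Z_{L-1}/Z_L$, where $Z_L$ is the total weight in
Theorem~\ref{thm:color} and $n$ is the same in both systems. By the
computation leading to \eqref{joint}, and then by \eqref{H} and
Lemma~\ref{lem:gc}(a),(b),
\begin{align*}
Z_L&=z^{n-L}(1+z)^{2L}\,\Omega_L\,EH(M-n)\,(1+O(q^n))\\
&=c_3z^n\chi^{-L}(\sigma L-n+c_4)(1+O(e^{-cL})),
\end{align*}
where $c_3$ and $c_4$ do not depend on $L$ or $n$. Therefore
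\begin{equation}\label{current}
\EE{\mathcal J}=(1-q)\chi\Bigl(1-\frac1{(1-w)L}+O(L^{-2})\Bigr),
\end{equation}
which completes the proof of (e).
\end{proof}

\section{Exchangeability and local states at the boundaries}\label{sec:bdry}

By the symmetry between particles and holes it is enough to consider the left
boundary. Let $x_*=w$ if $\rho=\rho_\beta$, and $x_*=1$ otherwise.

\begin{thm}\label{thm:exch}
For $m\le(x_*-\epsilon)L$, the law of $(\eta_1(1),\dots,\eta_1(m))$ under
$\mu$ is within $Ce^{-cL}$ in total variation of an exchangeable law.
\end{thm}

\begin{proof}
Let $I=\{1,\dots,m\}$. If $bz<1$, then $N_+>k+\Delta$ outside a negligible
event. If $bz=1$, then $N(I)<n-\Delta$ outside a negligible event. In either
case no two in $I$ is colored $1$, so $\tau$ and $\zeta$ have the same first
class particles in $I$. Outside a negligible event $M/L$ is close to
$\sigma$, and Lemma~\ref{lem:can}(b) applies. By \eqref{bern}, the first
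class marginal of \eqref{finetti} is invariant under permutations. Hence the
law in question is within $Ce^{-cL}$ of its symmetrization.
\end{proof}

For the TASEP, \cite[Theorem~3.2]{als} gives exact exchangeability on the
first $n$ sites. We always have $x_*>\gamma$, and $x_*$ cannot be increased:
when $x_*<1$, the limiting density of first class particles exceeds $\rho$
beyond $x_*$, by Remark~\ref{rem:weights}.

\begin{thm}\label{thm:bdry}
As $L\to\infty$, $\mu$ converges weakly to a measure $\mu_{\rm left}$ on
$\{0,1,2\}^{\{1,2,\dots\}}$. If $\rho=\rho_\alpha$, this is the restriction
of $\nu^{(1)}$. Otherwise it is the law of $\zeta\circ\omega$, where $\zeta$
has law $\hat\nu_z$ and
\[
\omega=0^{\,\Lambda_0}\,2\,0^{\,\Lambda_1}\,2\,0^{\,\Lambda_2}\,2\cdots,
\qquad \mathrm{Prob}(\Lambda_s=t)=(1-azq^s)(azq^s)^t,
\]
with $\zeta,\Lambda_0,\Lambda_1,\dots$ independent. In all cases the first
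class particles under $\mu_{\rm left}$ are Bernoulli with density $\rho$.
\end{thm}

\begin{proof}
Fix $m$. If $M/L\to\sigma$, then \eqref{finetti} converges to $\hat\nu_z$, by
\eqref{Tphi}. Since $\zeta$ and $\omega$ are independent given $M$, the word
$(\zeta_1,\dots,\zeta_m)$ has limit law $\hat\nu_z$ and is asymptotically
independent of $\omega$. It remains to find the limit of the first $m$
letters of $\omega$.

If $az=1$, then $j\to\infty$ in probability, so these letters are zeros with
probability tending to one. Let $az<1$. By Lemma~\ref{lem:counts}(a), the
event that one of these letters is a $1$ is negligible. Let $\Lambda_s$,
$0\le s\le n+k$, be the number of zeros of $\omega$ preceded by exactly $s$
nonzero letters. Then $\inv\omega$ is $\sum_ss\Lambda_s$ plus the inversion
number of the subword of nonzero letters. So given $(j,k)$, the $\Lambda_s$
have weight $\prod_sq^{s\Lambda_s}$, subject to $\sum_s\Lambda_s=j$. The
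total of these weights tends to $1/(q)_j$, and by
Lemma~\ref{lem:counts}(d) the limit law of $j$ is proportional to
$(az)^j/(q)_j$. The limit law of $(\Lambda_s)$ is thus proportional to
$\prod_s(azq^s)^{\Lambda_s}$, as claimed.

The Bernoulli property, and with it the identification of the limit when
$az=1$, follows from \eqref{bern}.
\end{proof}

\section{Concluding Remarks}\label{sec:con}

\noindent
1. It was suggested in \cite{als} that the rate of convergence might depend
on whether the local state is a superposition. Theorem~\ref{thm:rates} shows
that this alone does not determine the rate. The rate $1/L$ occurs for the
pure state of region I, through the covariance \eqref{cov}, and also for the
superpositions on the shock line, through the current \eqref{current}. The
rate $L^{-1/2}$ occurs both for the pure state on the critical set and for
the superposition at a pinned front.

\medskip\noindent
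2. In region I, local equilibrium holds in total variation on all interior
windows of length $o(L)$. It fails on windows of length $tL$. Indeed, by
Theorem~\ref{thm:fat} the number of first class particles in such a window is
asymptotically normal with variance $\chi L(t-t^2/2)$, whereas under
$\nu^{(2)}$ the variance is $\chi Lt$.

\medskip\noindent
3. Our results also apply to the nested fat shock of \cite{ar}. In that model
(see also \cite{cggw}) the species are $-R,\dots,R$. Neighbors $s,t$ are
exchanged at rate $1$ if $s>t$ and at rate $q$ if $s<t$. For $s>0$, the
changes $-s\to s$ and $s\to-s$ occur at rates $\alpha,\alpha'$ at site $1$,
and at rates $\beta',\beta$ at site $L$. The number
$n_s=\lfloor\gamma_sL\rfloor$ of particles with species in $(-s,s)$ is
conserved; we assume $0<\gamma_1<\dots<\gamma_R<1$. Let $F_s$ be the position
of the leftmost of them.

\begin{cor}
Let $\rho_\alpha<\rho_\beta$, $\sigma=1-2\rho_\alpha$ and
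$\chi=\rho_\alpha(1-\rho_\alpha)$, and suppose that $\gamma_r<\sigma$. Then
in the stationary state
\[
\Bigl(\frac{(\sigma-\gamma_s)L-\sigma F_s}{\sqrt{2\chi L}}\Bigr)_{s\le r}
\to\bigl(\mathcal B(\gamma_s/\sigma)\bigr)_{s\le r}
\]
in law, where $\mathcal B$ is a standard Brownian motion.
\end{cor}

\begin{proof}
As in \cite{ar}, map the species $\ge s$ to $1$, those $\le-s$ to $0$, and
the rest to $2$. For $s\le r$ this gives our model in region II with $n=n_s$.
Let $F_s'$ be the position of the $n_s$th second class particle from the
right in the $r$th projection. Then $F_s\le F_s'$. Theorem~\ref{thm:fat} for
the $r$th projection gives the stated joint limit with $F_s'$ in place of
$F_s$. The same theorem for the $s$th projection shows that the rescaled
$F_s$ and $F_s'$ have the same limit law. If two ordered sequences of real
random variables have the same limit law, their difference tends to zero in
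probability, as one sees by comparing the expectations of their arctangents.
\end{proof}

\noindent
4. We have assumed throughout that $\gamma>0$ and that $q<1$ is fixed; the
constants are not uniform as $\gamma\to0$ or $q\to1$. We have not extended
the pressure ensemble of \cite{als}, which relies on $X_2$ having rank one.
We have also not studied the motion of the fat shock in time.

\appendix

\section{Powers of the transfer operator}\label{app:gap}

We prove Lemma~\ref{lem:gap}. By continuity we may assume $s>0$. Write
$G=G(u,v)$, $\Pi=\Pi(u,v)$ and $G'=uX_0+vX_1+qX_2$. By \eqref{osc}, both
$(\bd-u)(u\bfe+A)$ and $(u\bfe+qA)(\bd-u)$ are equal to
$u-u^2\bfe-u(1+q)A+qA\bd$. The remaining terms of $G$ commute with $\bd$, so
\begin{equation}\label{inter}
(\bd-u)G=G'(\bd-u).
\end{equation}

The weighted shift $\bd^+=\bfe(1-qA)^{-1}$ satisfies $\bd\bd^+=1$ and
$\|(\bd^+)^k\|\le(q;q)_\infty^{-1/2}$ for all $k$. Hence
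$R=\sum_{k\ge0}u^k(\bd^+)^{k+1}$ is a right inverse of $\bd-u$. Both $R$ and
$\Pi$ are bounded uniformly for $|u|,|v|\le s_0$. The range of $1-R(\bd-u)$
lies in the kernel of $\bd-u$. This kernel is spanned by $\ket u$, and so is
annihilated by $1-\Pi$. Thus $1-\Pi=(1-\Pi)R(\bd-u)$, and \eqref{inter} gives
\[
G^m-(1+u)^m(1+v)^m\Pi=(1-\Pi)G^m=(1-\Pi)R\,(G')^m(\bd-u).
\]

It remains to bound $\|G'\|$. Fix $t$ with $\max\{q,s_0\}<t<1$. The entries
of $G'$ are bounded in modulus by those of the symmetric nonnegative matrix
$tG(s/t,s/t)$, which has the positive eigenvector $\ket{s/t}$. By the Schur
test,
\[
\|G'\|\le\frac{(t+s)^2}t=(1+s)^2-(1-t)\Bigl(1-\frac{s^2}t\Bigr)
\le e^{-c}(1+s)^2 .
\]
This proves the lemma.

\section{The invariance principle}\label{app:ip}

We prove Lemma~\ref{lem:ip}. Fix $0=t_0<\dots<t_r=1$ and real numbers
$\lambda_{s,l}$, and put
\[
\Theta=\sum_{s=0}^1\sum_{l=1}^r\lambda_{s,l}
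\bigl(S_s^L(t_l)-S_s^L(t_{l-1})\bigr).
\]
Moving the cut points $t_lL$, $0<l<r$, by $o(\sqrt L)$ changes $\Theta$ by
$o(1)$. So we may assume that their distances from $I$ tend to infinity.

For a function $F$ of $\zeta_I$, compute $E[Fe^{\ii\Theta};M]$ by Fourier
inversion as in \eqref{fourier}, with $\phi=\theta/\sqrt{\chi L}$. The
integrand is a matrix element of a product with one factor for $I$ and
boundedly many blocks whose lengths tend to infinity. A block of length $N$
in the $l$th interval contributes
\[
\bigl(e^{-\ii\rho(\phi_0+\phi_1)}T(ze^{\ii\phi_0},ze^{\ii\phi_1})\bigr)^N,
\qquad \phi_s=\frac{\theta+\lambda_{s,l}}{\sqrt{\chi L}}.
\]
By Lemma~\ref{lem:gap} this equals
$B(\phi_0)^NB(\phi_1)^N\Pi(ze^{\ii\phi_0},ze^{\ii\phi_1})+O(e^{-cN})$. For
fixed $\theta$ it is therefore
\[
\exp\Bigl(-\frac N{2L}\sum_s(\theta+\lambda_{s,l})^2\Bigr)\Pi_0+o(1).
\]
The factor for $I$ is bounded and tends to $\hat X_F$, and
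$\Pi_0\hat X_F\Pi_0=\nu_z(F)\Pi_0$. Each block has norm at most
$Ce^{-cN\phi_0^2}$, so the integrand is $O(e^{-c\theta^2})$. By dominated
convergence, $\sqrt{\chi L}\,E[Fe^{\ii\Theta};M]$ tends to
\[
\frac{\nu_z(F)}{2\pi}\int_{\mathbb R}e^{\ii\theta y}
\exp\Bigl(-\frac12\sum_{s,l}(t_l-t_{l-1})(\theta+\lambda_{s,l})^2\Bigr)
d\theta .
\]
After division by the same limit with $F=1$ and $\Theta=0$, this is
$\nu_z(F)$ times the characteristic function of the increments of two
independent Brownian motions conditioned on $S_0(1)+S_1(1)=-y$. This proves
convergence of the finite dimensional distributions, and the asymptotic
independence of $\zeta_I$.

For tightness, let $J$ be an interval of $N\le L/2$ sites, and let $D_J$ be
the number of zeros in $J$ minus $\rho N$. Let $\lambda=\pm\delta/\sqrt N$,
with $\delta$ small and fixed. In the Fourier integral for
$E[e^{\lambda D_J};M]$, the entries of the block for $J$ are bounded in
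modulus by those of $e^{-\rho\lambda N}T(ze^\lambda,z)^N$. By
Lemma~\ref{lem:gap} this matrix has norm at most
\[
Ce^{\lambda^2N/8}+Ce^{-cN+3|\lambda|N}\le C.
\]
The other two blocks have total length at least $L/2$, and by \eqref{Tphi}
the product of their norms is at most $Ce^{-cL\phi^2}$. Hence
$E[e^{\lambda D_J};M]\le C/\sqrt L$. Dividing by $P(M)$, which is of order
$L^{-1/2}$, gives $\pi_{L,M}(D_J^4)=O(N^2)$. The same argument applies to the
ones, and a longer interval can be split in two. This proves the moment bound
in the lemma. Kolmogorov's criterion then gives tightness of the linear
interpolations of $S_0^L$ and $S_1^L$, which differ from these processes by
$O(L^{-1/2})$.

\end{document}
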